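# Four metasurfaces and optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that four planar metasurfaces separated by free space can carry any finite orthonormal family of light beams onto any other, with arbitrarily small error and loss. The number four does not depend on the number of beams. It is optimal in the paraxial model, where the same four phases can also perform independent tasks at finitely many wavelengths. The outer surfaces are random diffusers, and the inner ones solve an optimal transport problem between two speckle patterns. Four surfaces also suffice for exact Helmholtz propagation, and for extended sources in geometric optics.

## 1. Introduction

A metasurface is a flat sheet of subwavelength structures that imprints on a passing wave a phase chosen point by point [17]. Several sheets can be mounted one behind another. Such stacks are used to correct aberrations, to sort the modes of optical fibres, and to carry out linear algebra with light. Every layer has to be fabricated and aligned, so the number of layers is the basic measure of their complexity.

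In mathematical terms, a stack is a list of parallel planes with a real function $\phi_j$ on each. A wave is multiplied by $e^{i\phi_j}$ when it crosses the $j$-th plane, and it propagates freely in between.

Gutiérrez, Huang, Mérigot and Thibert [6] treated one surface and one beam in geometric optics. They showed that the light of a point source can be distributed among given points with given energies, the phase being an optimal transport potential. With two surfaces one can control both the intensity and the wavefront of one beam [2, 4]. An image, an extended source or a coloured field, however, consists of many beams. They cross the same surfaces and must be treated differently. For the difficulties caused by colour, see [7].

We ask how many surfaces this requires. Precisely, let $u_1,\dots,u_N$ be orthonormal incoming fields and $v_1,\dots,v_N$ orthonormal outgoing fields. How many metasurfaces are needed to send every $u_j$ arbitrarily close to $v_j$ in $L^2$? Since the fields have norm one, this includes the requirement that almost no light be lost.

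The answer does not grow with $N$.

- In the paraxial model four surfaces suffice, even if a different task is prescribed at each of finitely many wavelengths (Theorem 2.2).
- In that model three surfaces do not suffice, already for $N=2$ (Theorem 2.3).
- Four surfaces also suffice without the paraxial approximation (Theorem 2.4).
- In the ray model of [6], four surfaces approximate every transformation of rays that preserves étendue (Theorem 5.2).

The closest earlier work concerns multi-plane light conversion. Morizur et al. [12] showed that phase masks and Fourier transforms generate the unitary matrices. López Pastor, Lundeen and Marquardt [11] gave an explicit factorization with about $6N$ masks; see [9] for a factorization without the unitarity constraint. If each mask has only $N$ pixels, counting parameters shows that at least $N$ masks are necessary. Wide masks do better in experiments and simulations. Seven planes sort 210 modes of a special family [3], and a few wide layers can reproduce a general matrix up to a factor that may be small [10]. In control theory, phase multiplications and free evolution are combined in an unbounded number of steps [1]. To our knowledge, no bound independent of $N$ was known for lossless stacks.

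Our construction rests on the following observation. Behind a random diffuser, the values of the $N$ beams at a typical point form a Gaussian vector of $\mathbb C^N$. The same holds for the outgoing beams traced backwards through a second diffuser. The Gaussian law is unitarily invariant, so the two patterns are nearly rearrangements of one another, whatever the task. Two more surfaces can perform the rearrangement.

The ingredients have known origins. Gaussian statistics of speckle go back to [5, 16], and coordinate transformations by a pair of phase elements to [2, 8]. That a matrix becomes a change of variables in Gaussian space is the principle of second quantization. For the related trade between depth and ancillas in quantum circuits, see [15]. We were also guided by a result of Nehoran and Yuen [13], quoted from memory: all unitaries have circuits of constant depth, given unbounded fan-out and exponentially many ancillas. As we recall it, their construction also uses a Gaussian encoding.

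Our results concern depth only. We give no bound on the width of the surfaces, and we expect it to be exponential in $N$ for this construction. The waves are scalar. The lower bound and the statement on several wavelengths are proved only in the paraxial model.

Section 2 describes the model and states the results for waves. Section 3 studies the light behind a diffuser. Section 4 builds the stack and proves the lower bound. Section 5 removes the paraxial approximation by passing through the far field.

## 2. Refraction of several beams by a stack

### 2.1. Propagation and Snell's law

Fields on a horizontal plane are elements of $L^2=L^2(\mathbb R^d)$, normalized so that $\|u\|^2$ is the power. The physical case is $d=2$, but any $d\ge1$ is allowed. We write $\hat u=\mathcal Fu$ for the unitary Fourier transform, and $\lambda$ for the wavelength divided by $2\pi$.

For $\lambda=1$, upward solutions of the Helmholtz equation are carried over a distance $\ell$ by
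$$\widehat{P_\ell u}(\xi)=e^{i\ell\sqrt{1-|\xi|^2}}\,\hat u(\xi).$$
The root is positive imaginary when $|\xi|>1$. Thus $P_\ell$ is a contraction of $L^2$, and it is unitary on the space of propagating fields
$$\mathcal H=\{u\in L^2:\ \hat u=0\text{ outside the unit ball}\}.$$

In the paraxial, or Fresnel, model, propagation over a distance $\ell$ at wavelength $\lambda$ is the unitary operator $Q_{\lambda\ell}$, where $Q_\tau=e^{i\tau\Delta/2}$. For $\tau>0$,
$$Q_\tau u(x)=(i\tau)^{-d/2}e^{i|x|^2/2\tau}\,\mathcal F\big(e^{i|\cdot|^2/2\tau}u\big)(x/\tau),\qquad Q_{-\tau}u=\overline{Q_\tau\bar u}.\tag{2.1}$$
A linear phase deflects a beam. This is the wave form of the generalized Snell law:
$$Q_\tau\big(e^{iq\cdot x}u\big)(x)=e^{iq\cdot x-i\tau|q|^2/2}\,(Q_\tau u)(x-\tau q).\tag{2.2}$$

### 2.2. Formulation of the problem

**Definition 2.1 (Stack).** A stack of $k$ metasurfaces consists of real measurable phases $\phi_1,\dots,\phi_k$ on $\mathbb R^d$ and distances $\ell_0,\dots,\ell_k\ge0$. Its paraxial and exact transfer operators are
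$$S_\lambda=Q_{\lambda\ell_k}e^{i\phi_k}\cdots Q_{\lambda\ell_1}e^{i\phi_1}Q_{\lambda\ell_0},\qquad S=P_{\ell_k}e^{i\phi_k}\cdots P_{\ell_1}e^{i\phi_1}P_{\ell_0}.$$

Note that the phases do not depend on $\lambda$.

**Theorem 2.2.** *Let $\lambda_1,\dots,\lambda_M>0$ be distinct. For each $m$, let $U_m:E_m\to F_m$ be a unitary map between finite-dimensional subspaces of $L^2$. Fix $\ell_0,\ell_4\ge0$, $\ell_1,\ell_3>0$ and $\varepsilon>0$. Then for every sufficiently small $\ell_2>0$ there are phases $\phi_1,\dots,\phi_4\in C_c^\infty$ such that*
$$\|S_{\lambda_m}u-U_mu\|\le\varepsilon\|u\|\qquad\text{for all }u\in E_m,\ 1\le m\le M.$$
*The phases $\phi_1,\phi_4$ and the threshold for $\ell_2$ can be chosen to depend on the spaces $E_m,F_m$ but not on the maps $U_m$.*

In particular, the operators $S_1$ of four-layer stacks are strongly dense in the unitary group of $L^2$. Taking all the $U_m$ equal gives a device that is achromatic at the chosen wavelengths.

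Three layers cannot produce a beam splitter for a suitable pair of beams.

**Theorem 2.3.** *There are $\varepsilon_0>0$ and orthonormal $u_+,u_-\in C_c^\infty$ such that every stack of at most three metasurfaces satisfies*
$$\max_\pm\Big\|S_1u_\pm-\frac{\bar u_+\pm\bar u_-}{\sqrt2}\Big\|\ge\varepsilon_0 .$$

The next theorem has no restriction on the angles of the beams.

**Theorem 2.4.** *Let $U:E\to F$ be a unitary map between finite-dimensional subspaces of $\mathcal H$, and let $\varepsilon>0$. There is a stack of four metasurfaces with smooth phases such that $\|Su-Uu\|\le\varepsilon\|u\|$ for all $u\in E$.*

**Corollary 2.5.** *Let $\varepsilon>0$.*

1. *(Passive linear devices.) Let $T:E\to F$ be a contraction between finite-dimensional subspaces of $\mathcal H$, and $\Pi_F$ the orthogonal projection on $F$. Some four-layer stack satisfies $\|\Pi_FS|_E-T\|\le\varepsilon$.*
2. *(Partially coherent light.) Let $\Gamma,\Gamma'$ be positive trace class operators on $\mathcal H$ with the same nonzero eigenvalues, counted with multiplicity. Some four-layer stack makes $S\Gamma S^*$ $\varepsilon$-close to $\Gamma'$ in trace norm.*
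3. *(Prescribed planes.) For $M=1$, the approximation in Theorem 2.2 can be achieved by five metasurfaces on any five prescribed distinct planes.*

**Remark 2.6 (Relation to optimal transport).** In [6] the cost is the optical path between a point of the surface and a point of the target. Here the transport takes place in the space of field values. Let $A(x)\in\mathbb C^N$ list the values of the incoming beams on the second plane. Let $B(y)\in\mathbb C^N$ list those of the outgoing beams, traced back to the third plane. After removing a common phase factor from each, the inner surfaces implement an optimal assignment for the cost $|A(x)-B(y)|^2$. The error of the stack is controlled by a Wasserstein distance between the distributions of $A$ and $B$.

## 3. Analysis of the diffused distribution

Operators act componentwise on $L^2(\mathbb R^d;\mathbb C^N)$. We call $a$ in this space a *frame* if its components are orthonormal, that is, $\int aa^*=I$.

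Let $\mathcal W$ be the quadratic Wasserstein distance. Given a cube $K$ and $Z\in L^2(K;\mathbb C^N)$, let $\mu_Z$ be the law of $Z(\theta)$ for $\theta$ uniform in $K$. We have
$$|K|^{1/2}\,\mathcal W(\mu_Z,\mu_{Z'})\le\|Z-Z'\|_{L^2(K)}.\tag{3.1}$$

The *pixels* of size $h$ are the cubes $\square_n=h\big(n+[-\tfrac12,\tfrac12)^d\big)$, $n\in\mathbb Z^d$. Let $\kappa$ be the Fourier transform of the indicator of $[-\frac12,\frac12]^d$. It is real and bounded, and $\|\kappa\|=1$.

Let $G$ be a standard complex Gaussian vector in $\mathbb C^N$, so that $\mathbb E\,e^{i\operatorname{Re}\zeta^*G}=e^{-|\zeta|^2/4}$. Denote by $\nu_K$ the law of $\kappa(\theta)G$, with $\theta$ uniform in $K$ and independent of $G$. This law is invariant under unitary matrices and under complex conjugation. It depends on the number $N$ of components, but not on any frame.

### 3.1. The Gaussian limit

**Theorem 3.1.** *Let $a^1,\dots,a^M$ be frames and $\eta>0$. For every sufficiently large cube $K$ centred at $0$, and then for every sufficiently small $h$, there is a function $\omega$ of modulus one, constant on each pixel, such that the functions*
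$$Z^m(\theta)=h^{-d/2}\,\mathcal F(\omega a^m)(\theta/h)$$
*satisfy*
$$\|Z^m\|_{L^2(\mathbb R^d\setminus K)}\le\eta,\qquad |K|^{1/2}\,\mathcal W(\mu_{Z^m},\nu_K)\le\eta\qquad(1\le m\le M).$$

*Proof.* Let the values $\omega_n$ of $\omega$ be independent and uniform on the unit circle. We first consider one frame $a$, with $N$ components.

**Step 1: discretization.** Put $c_n=h^{-d/2}\int_{\square_n}a$ if $|n|\le h^{-2}$, and $c_n=0$ otherwise. The step function $a_h=\sum c_nh^{-d/2}\mathbf 1_{\square_n}$ converges to $a$ in $L^2$. Also $|c_n|^2\le\int_{\square_n}|a|^2$. Therefore, as $h\to0$,
$$\sum_nc_nc_n^*\to I,\qquad\sum_n|c_n|^2\le N,\qquad\sum_n|c_n|^4\le N\max_n|c_n|^2\to0.\tag{3.2}$$
Replacing $a$ by $a_h$ changes $Z$ by $\|a-a_h\|$ in $L^2$, whatever $\omega$ is. By (3.1), it suffices to study
$$Z_h(\theta)=h^{-d/2}\mathcal F(\omega a_h)(\theta/h)=\kappa(\theta)\sum_n\omega_nc_ne^{-in\cdot\theta}.$$
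Note that $\|Z_h\|^2=\|a_h\|^2\le N$.

**Step 2: characteristic functions.** The characteristic functions of $\mu_{Z_h}$ and $\nu_K$ are
$$\Phi_h(\zeta)=\frac1{|K|}\int_Ke^{i\operatorname{Re}\zeta^*Z_h(\theta)}d\theta,\qquad\Phi(\zeta)=\frac1{|K|}\int_Ke^{-\kappa(\theta)^2|\zeta|^2/4}d\theta.$$
We claim that $\mathbb E|\Phi_h(\zeta)-\Phi(\zeta)|^2\to0$ for each $\zeta$.

The numbers $\mathbb E\,e^{i\operatorname{Re}(\omega_nz)}$ and $e^{-|z|^2/4}$ have modulus at most one and differ by at most $C|z|^4$. Hence
$$\Big|\mathbb E\,e^{i\operatorname{Re}\sum\omega_nz_n}-e^{-\frac14\sum|z_n|^2}\Big|\le C\sum|z_n|^4.\tag{3.3}$$
Taking $z_n=\kappa(\theta)e^{-in\cdot\theta}\zeta^*c_n$ and using (3.2) gives $\mathbb E\,\Phi_h(\zeta)\to\Phi(\zeta)$.

For the second moment, take
$$z_n=\big(\kappa(\theta)e^{-in\cdot\theta}-\kappa(\theta')e^{-in\cdot\theta'}\big)\,\zeta^*c_n.$$
With $r_h(\theta)=\sum_n|\zeta^*c_n|^2e^{-in\cdot\theta}$, we have
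$$\sum|z_n|^2=\big(\kappa(\theta)^2+\kappa(\theta')^2\big)\,r_h(0)-2\kappa(\theta)\kappa(\theta')\operatorname{Re}r_h(\theta-\theta').$$
Here $r_h(0)\to|\zeta|^2$. By Parseval's identity, the mean of $|r_h|^2$ over a period is $\sum|\zeta^*c_n|^4$, which tends to zero. So $r_h(\theta-\theta')\to0$ in $L^2(K\times K)$. Integrating (3.3) over $K\times K$ gives $\mathbb E|\Phi_h(\zeta)|^2\to\Phi(\zeta)^2$. The claim follows.

**Step 3: choice of the diffuser.** By dominated convergence,
$$\mathbb E\int|\Phi_h-\Phi|^2e^{-|\zeta|^2}d\zeta\to0.$$
Add these quantities over the $M$ frames. For each $h$, fix a realization of $\omega$ for which the sum of the integrals is at most its expectation.

For each frame, the laws $\mu_{Z_h}$ have bounded second moments, so they are tight. Every limit point has characteristic function $\Phi$. Thus $\mu_{Z_h}\to\nu_K$ weakly.

**Step 4: the Wasserstein distance.** Along any sequence $h\to0$, Skorokhod's theorem gives random vectors $X_h\to X$ almost surely, with laws $\mu_{Z_h}$ and $\nu_K$. They are bounded in $L^2$, so they also converge weakly in $L^2$. Hence
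$$|K|\,\mathbb E|X_h-X|^2=\int_K|Z_h|^2-N\int_K\kappa^2+o(1).$$
Adding the integral of $|Z_h|^2$ outside $K$ and using $\|Z_h\|^2\le N$, we obtain
$$|K|\,\mathcal W(\mu_{Z_h},\nu_K)^2+\int_{\mathbb R^d\setminus K}|Z_h|^2\le N\int_{\mathbb R^d\setminus K}\kappa^2+o(1).$$
If $K$ is large, the right side is less than $\eta^2/4$ for all small $h$. With Step 1, this proves the theorem. ∎

### 3.2. Matching two patterns

**Lemma 3.2.** *Let $Z,Z'\in L^2(K;\mathbb C^N)$ and $\eta>0$. For every sufficiently fine division of $K$ into equal cubes, the following holds. For each unitary matrix $V$ there is a map $T:K\to K$, permuting the cubes by translations, such that*
$$\|Z-VZ'\circ T\|_{L^2(K)}\le|K|^{1/2}\,\mathcal W(\mu_Z,\mu_{VZ'})+\eta.$$

*Proof.* If the division is fine, replacing $Z$ and $Z'$ by their averages on the cubes changes each of them by at most $\eta/4$ in $L^2$. The same is then true for $VZ'$. By (3.1), the term $|K|^{1/2}\mathcal W$ changes by at most $\eta/2$.

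The laws of the averaged functions are uniform measures on the same number of points, counted with multiplicity. By Birkhoff's theorem, an optimal plan between them is given by a permutation. Let $T$ be the corresponding piecewise translation. Returning to the original functions costs another $\eta/2$. ∎

## 4. Construction of the stack

### 4.1. The inner pair

Two nearby surfaces can permute small cubes. The first deflects each cube towards its destination, and the second cancels the deflection.

**Lemma 4.1.** *Let $C_1,\dots,C_r$ be cubes with disjoint interiors, and suppose that the translates $C_n+t_n$ also have disjoint interiors. Let $\tau_n>0$, and let $\alpha,\beta$ be real measurable functions. Define*
$$\phi=-\alpha+\frac{t_n\cdot x}{\tau_n}\ \text{ on }C_n,\qquad\psi=\beta-\frac{t_n\cdot x}{\tau_n}+\frac{|t_n|^2}{2\tau_n}\ \text{ on }C_n+t_n,$$
*and set both to zero elsewhere. If $w\in L^2$ is supported in $C_n$, then*
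$$\big\|e^{i\psi}Q_{\tau_n}e^{i\phi}(e^{i\alpha}w)-e^{i\beta}w(\cdot-t_n)\big\|\le\|Q_{\tau_n}w-w\|.$$

*Proof.* By (2.2),
$$Q_{\tau_n}e^{i\phi}(e^{i\alpha}w)=e^{it_n\cdot x/\tau_n-i|t_n|^2/2\tau_n}\,(Q_{\tau_n}w)(x-t_n).$$
Replacing $Q_{\tau_n}w$ by $w$ costs $\|Q_{\tau_n}w-w\|$. The resulting function is supported in $C_n+t_n$, where multiplication by $e^{i\psi}$ turns it into $e^{i\beta}w(x-t_n)$. ∎

### 4.2. Proof of Theorem 2.2

Fix frames $u^m$ and $v^m$ whose components are bases of $E_m$ and $F_m$. Then $U_mu^m=V_mv^m$ for a unitary matrix $V_m$. By the Cauchy–Schwarz inequality, it is enough to obtain $\|S_{\lambda_m}u^m-V_mv^m\|\le\varepsilon$.

Consider the incoming field on the second plane and the outgoing field traced back to the third:
$$A^m=Q_{\lambda_m\ell_1}e^{i\phi_1}Q_{\lambda_m\ell_0}u^m,\qquad B^m=Q_{-\lambda_m\ell_3}e^{-i\phi_4}Q_{-\lambda_m\ell_4}v^m.$$
All the factors are unitary, so
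$$\|S_{\lambda_m}u^m-V_mv^m\|=\big\|e^{i\phi_3}Q_{\lambda_m\ell_2}e^{i\phi_2}A^m-V_mB^m\big\|.\tag{4.1}$$
Let $\eta=\varepsilon/10$.

**Step 1: the outer surfaces.** Introduce the frames
$$a^m=e^{i|x|^2/2\lambda_m\ell_1}Q_{\lambda_m\ell_0}u^m,\qquad b^m=e^{i|x|^2/2\lambda_m\ell_3}Q_{\lambda_m\ell_4}\overline{v^m}.$$
Apply Theorem 3.1 to the $a^m$ with pixel size $h\ell_1$, and to the $b^m$ with pixel size $h\ell_3$. Use the same large cube $K$ and the same small $h$ in both cases. We obtain diffusers $\omega,\omega'$ and patterns $Z^m,Y^m$.

For a vector $q$ to be chosen, set
$$e^{i\phi_1}=\omega\,e^{iq\cdot x/\ell_1},\qquad e^{i\phi_4}=\omega'\,e^{iq\cdot x/\ell_3}.$$
Put $s_m=\lambda_m/h$. By (2.1) and (2.2), there are real functions $\alpha_m,\beta_m$ such that
$$A^m(x)=e^{i\alpha_m(x)}s_m^{-d/2}\,Z^m\Big(\frac{x-\lambda_mq}{s_m}\Big),\qquad B^m(x)=e^{i\beta_m(x)}s_m^{-d/2}\,\overline{Y^m}\Big(\frac{x-\lambda_mq}{s_m}\Big).$$
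Outside the cube $K_m=\lambda_mq+s_mK$, both fields have norm at most $\eta$. Since the $\lambda_m$ are distinct, we can take $|q|$ so large that the $K_m$ are pairwise disjoint. Each wavelength now has its own region on the two inner planes.

**Step 2: the transport problem.** The invariance of $\nu_K$ and the triangle inequality give
$$|K|^{1/2}\,\mathcal W\big(\mu_{Z^m},\mu_{V_m\overline{Y^m}}\big)\le2\eta.$$
By Lemma 3.2 there are piecewise translations $T_m$ of $K$ with
$$\big\|Z^m\circ T_m^{-1}-V_m\overline{Y^m}\big\|_{L^2(K)}\le3\eta.\tag{4.2}$$
The division of $K$ does not depend on $V_m$.

**Step 3: the inner surfaces.** Transfer the division of $K$ and the map $T_m$ to $K_m$. Apply Lemma 4.1 to all the resulting small cubes, taking on $K_m$
$$\alpha=\alpha_m,\qquad\beta=\beta_m,\qquad\tau_n=\lambda_m\ell_2.$$
This defines $\phi_2=\phi$ and $\phi_3=\psi$.

Let $w_n$ be the restriction of $e^{-i\alpha_m}A^m$ to a small cube $C_n\subset K_m$. These finitely many functions depend neither on $\ell_2$ nor on $V_m$. Since $Q_\tau\to I$ strongly as $\tau\to0$, for all small $\ell_2$ we have
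$$\sum_{C_n\subset K_m}\|Q_{\lambda_m\ell_2}w_n-w_n\|\le\eta\qquad\text{for every }m.$$

We can now bound (4.1). Restricting $A^m$ and $B^m$ to $K_m$ costs $2\eta$, Lemma 4.1 costs $\eta$, and (4.2) costs $3\eta$. The total is at most $6\eta$.

**Step 4: smoothing.** A real measurable function is an almost everywhere limit of real functions in $C_c^\infty$, and the corresponding phase multipliers converge strongly. We may therefore replace each phase by one in $C_c^\infty$ at a cost $\eta$.

For $\phi_1$ it suffices to change each $A^m$ by at most $\eta$, and for $\phi_4$ to change each $B^m$ by at most $\eta$. These choices do not involve $V_m$. The final error is at most $10\eta=\varepsilon$. ∎

### 4.3. Proof of Theorem 2.3

We use two beams that remain apart at every distance. The obstruction comes from the frequencies of their interference fringes on the middle plane. Below, $C$ denotes constants independent of $R$ and of the stack.

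Fix $g\in C_c^\infty$ supported in the unit ball, with $\|g\|=1$. For $R>1$ set
$$u_\pm(x)=e^{\pm iRx_1}g(x\mp Re_1).$$
These functions are orthonormal. By (2.2), $|Q_\tau u_\pm|$ is the translate of $|Q_\tau g|$ by $\pm R(1+\tau)e_1$. Moreover,
$$\|x_1Q_\tau g\|\le\|x_1g\|+\tau\|\partial_1g\|\le C(1+\tau).$$
Hence, for every $\tau\ge0$, the norm of $Q_\tau u_\pm$ outside the slab
$$\Sigma_\pm(\tau)=\Big\{x:\ \pm\frac{x_1}{R(1+\tau)}\in\big[\tfrac9{10},\tfrac{11}{10}\big]\Big\}$$
is at most $C/R$. The same holds for $Q_{-\tau}\bar u_\pm=\overline{Q_\tau u_\pm}$.

Suppose that a stack of three surfaces has error $\varepsilon\le1$ in Theorem 2.3. This includes stacks with fewer surfaces. By strong continuity we may assume $\ell_1,\ell_2>0$. Define
$$A_\pm=Q_{\ell_1}e^{i\phi_1}\mathbf 1_{\Sigma_\pm(\ell_0)}Q_{\ell_0}u_\pm,\qquad B_\pm=e^{-i\phi_2}Q_{-\ell_2}e^{-i\phi_3}\mathbf 1_{\Sigma_\pm(\ell_3)}Q_{-\ell_3}\bar u_\pm.$$
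With $\eta=\varepsilon+1/R$, the norms of these four functions lie in $[1-C\eta,1]$, and
$$\big\|A_\pm-(B_+\pm B_-)/\sqrt2\big\|\le C\eta.\tag{4.3}$$
This relation is symmetric in $A$ and $B$, because the matrix involved is its own inverse.

Consider the integrable functions
$$I_A=|A_+|^2-|A_-|^2,\qquad J_A=A_+\overline{A_-},$$
and define $I_B,J_B$ in the same way. From (4.3) and the Cauchy–Schwarz inequality,
$$\|I_A-2\operatorname{Re}J_B\|_{L^1}+\|\operatorname{Im}J_A+\operatorname{Im}J_B\|_{L^1}\le C\eta.\tag{4.4}$$

By (2.1), up to a common factor of modulus one, $A_+$ and $A_-$ are rescaled Fourier transforms of functions supported in the two slabs. The common factor cancels in $I_A$ and $J_A$. So there is a real $\rho_A\neq0$ such that
$$\operatorname{supp}\widehat{I_A}\subset\{|\xi_1|\le|\rho_A|/5\},\qquad\operatorname{supp}\widehat{J_A}\subset\big\{\xi_1/\rho_A\in[\tfrac95,\tfrac{11}5]\big\}.$$
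The same holds for $B$, with some $\rho_B\ne0$. By symmetry we may assume $|\rho_B|\ge|\rho_A|$.

Fix $\chi\in C_c^\infty(1,3)$ equal to one on $[\frac95,\frac{11}5]$, and let $\Pi_\rho$ be the Fourier multiplier $\chi(\xi_1/\rho)$. Its norm on $L^1$ is finite and independent of $\rho$. We have
$$\Pi_{\rho_B}I_A=0,\qquad\Pi_{\rho_B}(2\operatorname{Re}J_B)=J_B,\qquad\Pi_{\rho_A}(2i\operatorname{Im}J_A)=J_A.$$
The first two identities and (4.4) give $\|J_B\|_{L^1}\le C\eta$. Using (4.4) again,
$$\|I_A\|_{L^1}+\|\operatorname{Im}J_A\|_{L^1}\le C\eta.$$
The third identity then gives $\|J_A\|_{L^1}\le C\eta$.

Finally, $|A_+|^2+|A_-|^2\le|I_A|+2|J_A|$ pointwise. Integrating, we find $2\le C(\varepsilon+1/R)$. If $R$ is fixed large enough, this bounds $\varepsilon$ from below. ∎

## 5. Passage through the far field

Far from its source, a beam has a nearly spherical wavefront. The collimating phase of [6, Section 5.2] turns it into a broad paraxial beam. This phase can be added to an outer surface, so no further layer is needed.

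### 5.1. Exact propagation

Write $\langle y\rangle=\sqrt{1+|y|^2}$ and $D_Lw=L^{-d/2}w(\cdot/L)$. For $u\in\mathcal H$ set
$$\mathcal Gu(y)=e^{-i\pi d/4}\langle y\rangle^{-(d+2)/2}\,\hat u\big(y/\langle y\rangle\big).$$
The Jacobian of $y\mapsto y/\langle y\rangle$ is $\langle y\rangle^{-(d+2)}$. Hence $\mathcal G$ is unitary from $\mathcal H$ onto $L^2$.

**Lemma 5.1.** *As $L\to\infty$, the following limits hold in $L^2$ for $u\in\mathcal H$, $w\in L^2$ and $\ell>0$:*
$$e^{-iL\langle y\rangle}D_L^{-1}P_Lu\to\mathcal Gu,\qquad e^{-iL^2\ell}D_L^{-1}P_{L^2\ell}D_Lw\to Q_\ell w.$$

*Proof.* For the first limit, by density we may assume that $\hat u$ is smooth and compactly supported in the open unit ball. Then
$$D_L^{-1}P_Lu(y)=\Big(\frac L{2\pi}\Big)^{d/2}\int e^{iL(y\cdot\xi+\sqrt{1-|\xi|^2})}\,\hat u(\xi)\,d\xi.$$
The phase has the single critical point $\xi=y/\langle y\rangle$, with critical value $\langle y\rangle$. Its Hessian there is negative definite, with determinant of modulus $\langle y\rangle^{d+2}$. Stationary phase gives pointwise convergence. All the functions and their limit have norm $\|u\|$, so the convergence holds in $L^2$.

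The second operator is the Fourier multiplier
$$\exp\Big(iL^2\ell\big(\sqrt{1-|\xi|^2/L^2}-1\big)\Big).$$
It is bounded by one and converges pointwise to $e^{-i\ell|\xi|^2/2}$. ∎

*Proof of Theorem 2.4.* Let $u$ be a frame spanning $E$, and let $v=Uu$. Then $a=\mathcal Gu$ and $b=\overline{\mathcal G\bar v}$ are frames. Theorem 2.2, with zero outer distances, gives smooth phases $\psi_j$ and positive $\tau_1,\tau_2,\tau_3$ such that
$$\big\|e^{i\psi_4}Q_{\tau_3}e^{i\psi_3}Q_{\tau_2}e^{i\psi_2}Q_{\tau_1}e^{i\psi_1}a-b\big\|\le\varepsilon/2.$$

Take $\ell_0=\ell_4=L$, and $\ell_j=L^2\tau_j$ for $j=1,2,3$. Define
$$\phi_j(x)=\psi_j(x/L)-\sqrt{L^2+|x|^2}\quad(j=1,4),\qquad\phi_j(x)=\psi_j(x/L)\quad(j=2,3).\tag{5.1}$$
Subtract the constant $L^2(\tau_1+\tau_2+\tau_3)$ from $\phi_2$.

All the operators are contractions. By Lemma 5.1, the field leaving the fourth surface is therefore within $\varepsilon/2+o(1)$ of $e^{-i\sqrt{L^2+|x|^2}}D_Lb$. By the same lemma, this last function is within $o(1)$ of $\overline{P_L\bar v}=P_L^*v$. Since $P_LP_L^*v=v$, we get $\|Su-v\|\le\varepsilon$ for large $L$. ∎

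*Proof of Corollary 2.5.* (1) Let $W$ be an isometry of $E$ into $\mathcal H\ominus F$. Apply Theorem 2.4 to the isometry $T+W(I-T^*T)^{1/2}$.

(2) Let $\gamma_j$ be the common nonzero eigenvalues, with orthonormal eigenvectors $u_j$ and $v_j$. The trace norm of $S\Gamma S^*-\Gamma'$ is at most $2\sum\gamma_j\|Su_j-v_j\|$. Apply Theorem 2.4 to finitely many $u_j$, chosen so that the remaining eigenvalues have a small sum.

(3) Let $\tau,\tau',\sigma>0$ and $\phi(z)=\frac12(\sigma-1/\tau-1/\tau')|z|^2$. Evaluating the Gaussian integral that composes the kernels gives
$$Q_{\tau'}e^{i\phi}Q_\tau=e^{i\beta}Q_{\sigma\tau\tau'}e^{i\alpha},$$
where $\alpha,\beta$ are real quadratic polynomials. Taking $\sigma$ small, a lens on the third of the five planes imitates an arbitrarily short gap between the second and the fourth. Absorb $\alpha$ and $\beta$ into the phases of those two planes, apply Theorem 2.2, and smooth as before. ∎

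### 5.2. Extended sources in geometric optics

We finish with the ray model of [6]. An upward ray is a point $(x,p)$ of $\mathcal R=\mathbb R^d\times\{|p|<1\}$, where $p$ is the horizontal part of its unit direction. Lebesgue measure on $\mathcal R$ is the étendue.

Free flight over a distance $\ell$ adds $\ell H(p)$ to $x$, where $H(p)=p/\sqrt{1-|p|^2}$. A metasurface adds $\nabla\phi(x)$ to $p$, and the ray is lost if $p$ leaves the unit ball. This is the generalized Snell law of [6] with unit refractive indices and the opposite sign for $\phi$.

Every stack preserves étendue. Up to a small fraction of the rays, this is the only constraint. For exact results on a single family of parallel rays, using mirrors, see [14].

**Theorem 5.2.** *Let $\Psi$ be a measure preserving bijection between subsets of $\mathcal R$ of finite measure, and let $\varepsilon>0$. There is a stack of four metasurfaces with smooth phases whose ray map is defined and $\varepsilon$-close to $\Psi$ on the domain of $\Psi$, outside a set of measure at most $\varepsilon$.*

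*Proof.* **Step 1: reduction to paraxial rays.** Use the phases (5.1), with $\psi_j\in C_c^\infty$ to be chosen, and the distances $L,L^2,L^2,L^2,L$. Inside the stack write $(x,p)=(Ly,\eta/L)$. As $L\to\infty$, the following limits hold locally uniformly.

- The first flight, followed by the spherical phase, tends to $(x,p)\mapsto(y,\eta)=\big(H(p),-DH(p)^{-1}x\big)$.
- Each inner flight tends to $(y,\eta)\mapsto(y+\eta,\eta)$. The phase $\psi_j$ adds $\nabla\psi_j(y)$ to $\eta$.
- The last spherical phase, followed by the last flight, tends to $(y,\eta)\mapsto\big(DH(p)\eta,\,p\big)$, where $p=-H^{-1}(y)$.

The first and last limits are measure preserving diffeomorphisms between $\mathcal R$ and $\mathbb R^{2d}$. So it suffices to treat the paraxial system with unit gaps.

In that system, let $y_1,\dots,y_4$ be the points where a ray crosses the surfaces. Describe the incoming ray by $(y_0,y_1)$ and the outgoing ray by $(y_4,y_5)$, where $y_0=y_1-\eta_{\rm in}$ and $y_5=y_4+\eta_{\rm out}$. Then
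$$y_{j+1}=2y_j-y_{j-1}+\nabla\psi_j(y_j),\qquad1\le j\le4.\tag{5.2}$$

**Step 2: reduction to a permutation.** After discarding a small set, the map to be approximated extends to a measure preserving map of a large centred cube of $\mathbb R^{2d}$. Apply Lemma 3.2 to this map and the identity, which have the same law. It follows that we need only realize a permutation by translations of finitely many products of pixels,
$$\square_{n_0}\times\square_{n_1}\longmapsto\square_{n_4}\times\square_{n_5}.$$

**Step 3: the phases.** Let $J$ be an integer larger than twice the modulus of every coordinate of these indices. For each such pair of products, put
$$n_2=Jn_1-n_0,\qquad n_3=Jn_4-n_5.$$
Either of $n_2,n_3$ determines the pair. Define
$$\psi_j(y)=-|y|^2+h\,(n_{j-1}+n_{j+1})\cdot y\qquad\text{on }\square_{n_j}.$$
This is unambiguous for $j=2,3$ by the preceding sentence. It is unambiguous for $j=1,4$ because $n_0+n_2=Jn_1$ and $n_3+n_5=Jn_4$.

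Equation (5.2) now reads
$$y_{j+1}-hn_{j+1}=-(y_{j-1}-hn_{j-1}).$$
So $y_j\in\square_{n_j}$ for every $j$, outside a null set of rays, and the permutation is realized exactly. (The recurrence is that of a Feistel network, and the outer surfaces act as the lenslet arrays of a light field camera.)

Finally, make each $\psi_j$ smooth and compactly supported by modifying it near the faces of the pixels used and outside those pixels. This affects an arbitrarily small measure of rays. ∎

## References

1. K. Beauchard and E. Pozzoli, *Small-time approximate controllability of bilinear Schrödinger equations and diffeomorphisms*, preprint, 2024.
2. O. Bryngdahl, *Geometrical transformations in optics*, J. Opt. Soc. Am. 64 (1974), 1092–1099.
3. N. K. Fontaine et al., *Laguerre–Gaussian mode sorter*, Nature Commun. 10 (2019), 1865.
4. T. Glimm and V. Oliker, *Optical design of two-reflector systems, the Monge–Kantorovich mass transfer problem and Fermat's principle*, Indiana Univ. Math. J. 53 (2004), 1255–1277.
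5. J. W. Goodman, *Some fundamental properties of speckle*, J. Opt. Soc. Am. 66 (1976), 1145–1150.
6. C. E. Gutiérrez, Q. Huang, Q. Mérigot and B. Thibert, *Metasurfaces and optimal transport*, SMAI J. Comput. Math. 8 (2022), 201–224.
7. C. E. Gutiérrez and A. Sabra, *Chromatic aberration in metalenses*, Adv. in Appl. Math. 124 (2021).
8. W. J. Hossack, A. M. Darling and A. Dahdouh, *Coordinate transformations with multiple computer-generated optical elements*, J. Mod. Opt. 34 (1987), 1235–1250.
9. M. Huhtanen and A. Perämäki, *Factoring matrices into the product of circulant and diagonal matrices*, J. Fourier Anal. Appl. 21 (2015), 1018–1033.
10. O. Kulce, D. Mengu, Y. Rivenson and A. Ozcan, *All-optical synthesis of an arbitrary linear transformation using diffractive surfaces*, Light Sci. Appl. 10 (2021), 196.
11. V. López Pastor, J. Lundeen and F. Marquardt, *Arbitrary optical wave evolution with Fourier transforms and phase masks*, Opt. Express 29 (2021), 38441–38450.
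12. J.-F. Morizur et al., *Programmable unitary spatial mode manipulation*, J. Opt. Soc. Am. A 27 (2010), 2524–2531.
13. B. Nehoran and H. Yuen, *All unitaries have constant depth quantum circuits*, preprint, 2026 (cited from memory; not used in the proofs).
14. A. Plakhov, S. Tabachnikov and D. Treschev, *On billiard transformations of parallel flows of light rays*, J. Geom. Phys. 115 (2017), 157–166.
15. G. Rosenthal, *Query and depth upper bounds for quantum unitaries via Grover search*, arXiv:2111.07992.
16. R. Salem and A. Zygmund, *Some properties of trigonometric series whose terms have random signs*, Acta Math. 91 (1954), 245–301.
17. N. Yu et al., *Light propagation with phase discontinuities: generalized laws of reflection and refraction*, Science 334 (2011), 333–337.
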